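\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{K-theory for ring C*-algebras of integral domains with finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the K-theory of the ring C*-algebra of every integral domain with finite quotients whose quotient field is finitely generated. As a consequence, we classify the ring C*-algebras of all subrings of global fields.

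For an arbitrary countable domain with finite quotients, we determine the torsion, the class of the unit, and the torsion-free part away from the number of roots of unity. An example shows that our formula for the torsion-free part does not hold integrally in this generality.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a countable integral domain, not a field, in which every nonzero ideal has finite index. Cuntz and Li \cite{CL1} studied the C*-algebra $\fA[R]$ generated by the addition and multiplication operators on $\ell^2(R)$. It is a Kirchberg algebra satisfying the UCT, so it is determined by its K-groups together with the class of the unit.

In \cite{CL2}, Cuntz and Li computed these groups for the ring of integers of a number field whose only roots of unity are $\pm1$. Their tool was a duality between finite and infinite adeles; one case was later corrected in an erratum. Li and L\"uck \cite{LiLu} removed the condition on the roots of unity and found that all number fields give the same algebra. Bruce, Kubota and Takeishi \cite{BKT} reproved this by means of groupoid homology. Less is known in positive characteristic. The ring $\F_q[T]$ is treated in \cite{CL3}. Li \cite{Li1} considered function fields with a single infinite place, of degree $f$ say, and obtained the K-groups after inverting $(q^f-1)/(q-1)$. The extension problems caused by torsion remained open. We know of no computation for function fields with several infinite places, for general rings of $S$-integers, or for quotient fields which are not global.

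Here we treat all these rings at once. Let $K$ be the quotient field of $R$. Its group $\mu$ of roots of unity has finite order $m$, and we can write $K^\times=\mu\times\Gamma$ and $\Gamma=\Z\times\Gamma'$. For each prime $p$ we define a power $t_p$ of $p$ by comparing the index of $bR$ in $R$ with the determinant of $b$ on the $p$-adic completion of $R$. Suppose that $R$ is not an order in a number field, which is the case settled by \cite{LiLu}. We prove that
\begin{equation}\label{formula}
K_*(\fA[R])\cong\big(\Z^{m-1}\otimes\Lambda^*\Gamma\big)\oplus\bigoplus_p\big(\Z/t_p\otimes\Lambda^*\Gamma'\big)
\end{equation}
whenever $\Gamma$ is free, and in particular whenever $K$ is finitely generated. We also locate the class of the unit (Theorem \ref{main}).

If $K$ is a global field, the integral closure of $R$ is the ring of $S$-integers for a finite or infinite set $S$ of places. We then find
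\[
\prod_p t_p=\frac{\lcm(w_S,w_{S^c})}{m},
\]
where $w_S$ is the greatest common divisor of the numbers of roots of unity in the non-complex completions $K_v$, $v\in S$. Thus torsion already occurs for $\Z[i,\frac13]$. The formula leads to a complete classification of the ring C*-algebras of subrings of global fields (Corollary \ref{class}).

It is natural to ask whether \eqref{formula} holds without any assumption on $\Gamma$. We show that the torsion subgroup is always a direct summand given by \eqref{formula}, and that the torsion-free part is given by \eqref{formula} after inverting $m$. Integrally, the answer is negative (Theorem \ref{counter}). For non-free $\Gamma$, we do not have a general description of the torsion-free part at the primes dividing $m$.

The duality theorem is not available for general $R$. We use instead that, after completion at $p$, the additive part of the action gives a sphere spectrum. A Thom isomorphism over a torus then settles the extension problems. The idea of attaching spheres to $p$-adic vector spaces is due to Clausen \cite{Cla}, and spectra realizing groupoid homology appear in \cite{Li2}. Our homology calculation extends one in \cite{BKT}, where a related extension problem for actions on $\Z$ is solved by a different method. The roots of unity are adjoined by a counting argument. It rests on an exact sequence already used in \cite{CL2}.

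Section 2 collects definitions and tools. Section 3 works out a simple case, which shows where the torsion comes from. We then compute without roots of unity (Section 4) and prove the main theorem (Section 5). Global fields are the subject of Section 6, and Section 7 contains the counterexample.

\section{Preliminaries}

\subsection{Rings with finite quotients}

Throughout, $R$ and $K$ are as in the introduction. The index $N(b)=|R/bR|$ extends to a nontrivial homomorphism $N:K^\times\to\Q_{>0}$.

Since $R$ is noetherian of dimension one, the Krull--Akizuki theorem provides a discrete valuation of $K$ with finite residue field. Hence $\mu$ is a finite cyclic group. A bounded torsion subgroup is a direct summand, so $K^\times=\mu\times\Gamma$ with $\Gamma$ torsion-free. The valuation gives $\Gamma=\Z\times\Gamma'$. If $K$ is finitely generated, then $\Gamma$ is free. Indeed, $K$ is then the quotient field of a finitely generated normal ring, whose unit group is finitely generated and whose divisor group is free.

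Let $p\ne\chr K$ be a prime. Then $L_p=\varprojlim R/p^jR$ is a free $\Z_p$-module of finite rank $n_p$, and $n_p=0$ exactly when $p$ is invertible in $R$. For $0\neq b\in R$, the order of $L_p/bL_p$ is the $p$-part of $N(b)$. Therefore
\[
\chi_p(b)=\det(b\,|\,L_p)/N(b)
\]
defines a homomorphism $\chi_p:K^\times\to\Z_p^\times$.

For a group $\Delta$ with a homomorphism to $K^\times$, let $w_p(\Delta)\le\infty$ be the largest power of $p$ modulo which $\chi_p$ is trivial on $\Delta$. For $p=\chr K$ we set $w_p(\Delta)=1$ and $n_p=0$. With $m_p$ the $p$-part of $m$, put
\[
w_p=w_p(K^\times),\qquad t_p=w_p/m_p .
\]
We will see in Lemma \ref{count} that $t_p$ is an integer. By an \emph{order} we mean a subring of finite index in the ring of integers of a number field.

\begin{lemma}\label{order}
Let $\chr K=0$. Suppose that there are embeddings $\sigma_1,\dots,\sigma_k$ of $K$ into a field, $k\geq0$, with $\sigma_1(b)\cdots\sigma_k(b)=N(b)$ for all $b\in\Gamma$. Then $R$ is an order.
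\end{lemma}

\begin{proof}
The $m$-th powers of the two sides agree on $K^\times$, and $k\ge1$ because $N$ is nontrivial. For $b\in K$, the polynomial $\prod_i(\lambda-\sigma_i(b))^m$ takes rational values on $\Q$, so it has rational coefficients. Hence $b$ is algebraic of degree at most $k$, and $K$ is a number field of degree $n\le k$.

For a prime $\ell$ we have $\ell^k=N(\ell)=\ell^{n_\ell}$ and $n_\ell\le n$. Thus $n_\ell=n$, which means that $R\otimes\Z_{(\ell)}$ is free over $\Z_{(\ell)}$. So $R$ is integral over every $\Z_{(\ell)}$, and hence over $\Z$.
\end{proof}

It follows that \emph{$w_p(\Gamma)$ is finite if $R$ is not an order}. In characteristic $0$, triangularize the action of $K$ on $L_p\otimes_{\Z_p}\overline{\Q}_p$ to write the determinant as a product of embeddings. In positive characteristic, $\chi_p=N^{-1}$.

\subsection{Review of ring C*-algebras}

Let $X$ be the completion of $K$ with respect to the subgroups $cR$, $c\in K^\times$. The closure $\bar R$ of $R$ is compact and open, $X=K+\bar R$, and $K\cap\bar R=R$. Put
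\[
B=C_0(X)\rtimes K ,
\]
and write $u^a$, $a\in K$, for the translation unitaries. By \cite[Theorems 1 and 2]{CL1}, $\fA[R]$ is purely infinite and simple, and it is the full corner of $B\rtimes K^\times$ given by the characteristic function $\one_{\bar R}$. Since $K\rtimes K^\times$ is amenable, $\fA[R]$ is nuclear and satisfies the UCT. Neither $X$ nor $N$ nor $\chi_p$ changes if $R$ is replaced by a larger subring of $K$ in which it has finite index.

We regard $K_*$ and exterior algebras as $\Z/2$-graded. We write $M\{p\}$ for the $p$-primary torsion of an abelian group $M$, and PV stands for the Pimsner--Voiculescu sequence.

\subsection{The dual action}

Let $x$ be a faithful character of $\mu$. In the representation ring $\cZ=\Z[x]/(x^m-1)$, put
\[
e=1-x,\qquad \Phi=1+x+\dots+x^{m-1}.
\]
For a $\mu$-C*-algebra $A$, the dual action makes $K^\mu_*(A)=K_*(A\rtimes\mu)$ a $\cZ$-module. We denote the kernel of $e$ on a module $M$ by ${}_eM$. We need three standard facts.

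First, let $\Z$ act on $A$ through a surjection onto $\mu$. By \cite[Theorem 10.7.1]{Bla}, there is an exact sequence of ungraded groups
\begin{equation}\label{gysin}
0\to K^\mu_*(A)/eK^\mu_*(A)\to K_*(A\rtimes\Z)\to{}_eK^\mu_*(A)\to0 .
\end{equation}
Secondly, the inclusions $A\to A\rtimes\mu\to M_m(A)$ induce natural maps $\ind$ and $\res$ with
\begin{equation}\label{indres}
e\circ\ind=0,\qquad \res\circ\, e=0,\qquad \res\circ\ind=\textstyle\sum_{g\in\mu}g_* .
\end{equation}
Thirdly, if $\mu$ acts freely on a locally compact space $Z$, then $K^\mu_*(C_0(Z))[1/e]=0$. This is Segal's localization theorem \cite[\S4]{Seg}.

\subsection{Spectra}

Let $\bK(A)$ be the K-theory spectrum of $A$, so that $\bK(\C)=KU$. For an action of a group $G$ there is a natural assembly map $\bK(A)_{hG}\to\bK(A\rtimes G)$ defined on the homotopy orbits; see \cite{DL,Kr}. Both sides commute with increasing unions of groups. The map is an equivalence if $G$ is countable, torsion-free and abelian. It is also an equivalence if $G$ is finite and $A$ is induced from the trivial subgroup.

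We write $E^\wedge_p$ for the $p$-completion of a spectrum \cite{Bou}, and $\Sph_p$ and $KU_p$ for the completions of the sphere spectrum $\Sph$ and of $KU$. We have $KU\wedge\Sph_p\simeq KU_p$. For fixed $p$, put $\widehat K_*(A)=\pi_*(\bK(A)^\wedge_p)$. If $K_*(A)$ and $\widehat K_*(A)$ are both torsion groups, then $\widehat K_*(A)=K_*(A)\{p\}$ by the arithmetic square.

\section{Computations for a semilocal ring}

We begin with a case in which the first steps can be done by hand. It will be needed again in Section 7. Assume that $\chr K>0$, that $R$ contains the finite field $\F=\mu\cup\{0\}$, and that $K=R[1/\pi]$ for some $\pi\in R$. Let $\rho\in\cZ$ be the class of the permutation representation $\ell^2(R/\pi R)$.

\begin{lemma}\label{uhf}
For every $\mu$-C*-algebra $A$ we have $K^\mu_*(B\otimes A)\cong K^\mu_*(A)[1/\rho]$. Tensoring with $\one_{\pi^j\bar R}$ corresponds to multiplication by $\rho^{-j}$.
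\end{lemma}

\begin{proof}
For all large $j$, a given finite $\F$-subspace of $K$ is contained in a complement $V$ of $\pi^jR$ in $\pi^{-j}R$. The elements $u^v\one_{\pi^j\bar R}u^{-v'}$, for $v,v'\in V$, span a copy of $\mathcal L(\ell^2V)$. In it, $\one_{\pi^j\bar R}$ is an invariant projection of rank one. The algebra $B$ is the limit of an increasing sequence of such subalgebras. On equivariant K-theory, the passage from $j$ to $j'$ is multiplication by $[\ell^2(\pi^jR/\pi^{j'}R)]=\rho^{j'-j}$.
\end{proof}

As $\mu$ acts freely on the nonzero elements of $R/\pi R$, we have $\rho=1+t\Phi$ with $t=(N(\pi)-1)/m$. The element $\pi$ acts on $K_0^\mu(B)=\cZ[1/\rho]$ by $\rho^{-1}$. So PV gives
\[
K_0\big(B\rtimes(\mu\times\langle\pi\rangle)\big)\cong\Z^{m-1}\oplus\Z/t,\qquad
K_1\big(B\rtimes(\mu\times\langle\pi\rangle)\big)\cong\Z^{m-1}.
\]
Compare \cite{Li1}.

\begin{remark}
Here the torsion is generated by $\Phi$, so it is induced from the crossed product without roots of unity. The torsion-free part is seen after inverting $e$. This suggests three steps for the general case:
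\begin{enumerate}
\item Compute $K_*(B\rtimes\Delta)$ for torsion-free groups $\Delta$.
\item Compute $K_*(B\rtimes K^\times)[1/e]$.
\item Combine the two by means of \eqref{gysin}.
\end{enumerate}
\end{remark}

\section{Computations without roots of unity}

In this section and the next, $R$ is not an order. The letter $\Delta$ denotes a countable torsion-free abelian group which acts on $B$ through a homomorphism to $K^\times$. Our aim is the following result.

\begin{theorem}\label{noroots}
We have
\[
K_*(B\rtimes\Gamma)\cong\bigoplus_p\Z/w_p(\Gamma)\otimes\Lambda^{*-n_p}\Gamma' .
\]
The $p$-component of $[\one_{\bar R}]$ has order $w_p(\Gamma)$ if $p$ is invertible in $R$, and it vanishes otherwise.
\end{theorem}

\subsection{A sphere attached to the additive group}

\begin{lemma}\label{model}
There is a connective spectrum $Y$ with an action of $K^\times$ and an equivariant equivalence $\bK(B)\simeq KU\wedge Y$, with the following properties.
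\begin{enumerate}
\item[(a)] If $\chr K=0$, then $H_k(Y;\Q)=\Lambda^k_\Q K$, and $b\in K^\times$ acts by $N(b)^{-1}\Lambda^k(b)$.
\item[(b)] If $\chr K=\ell>0$, then $H_*(Y)=H_0(Y)=\Z[1/\ell]$, and $b$ acts by $N(b)^{-1}$.
\item[(c)] If $p\ne\chr K$, then $Y^\wedge_p\simeq\Sigma^{n_p}\Sph_p$, and $b$ acts on $\pi_{n_p}$ by $\chi_p(b)$. If $n_p=0$, then $[\one_{\bar R}]$ generates the $\Z_p$-module $\widehat K_0(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a spectrum $E$, let $C_c(X,E)$ be the colimit of the spectra $\operatorname{Map}_*(Z,E)$, where $Z$ runs through the finite discrete pointed quotients of the one-point compactification of $X$. Evaluation at the points of $Z$ and continuity of K-theory give natural equivalences
\[
\bK(C_0(X))\simeq C_c(X,KU)\simeq KU\wedge C_c(X,\Sph).
\]
The assembly map $\bK(C_0(X))_{hK}\to\bK(B)$ is $K^\times$-equivariant, and it is an equivalence. This is because $K$ is either torsion-free or a union of finite subgroups, each acting freely on the totally disconnected space $X$. So we can take $Y=C_c(X,\Sph)_{hK}$.

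By Shapiro's lemma,
\[
H_*(Y)=H_*(K,C_c(X,\Z))=H_*(R,C(\bar R,\Z))=\varinjlim_c H_*(cR),
\]
where the limit is taken along transfer maps. An element $b\in R\setminus\{0\}$ maps the term for $c$ to the term for $bc$ by multiplication. In positive characteristic, $C_c(X,\Z)$ is free over each finite subgroup of $K$, so only $H_0$ survives. This gives (b), and with it (c) in this case.

Let $\chr K=0$. Then $H_k(cR)=\Lambda^k(cR)$ embeds into $\Lambda^k_\Q K$. The transfer followed by the inclusion is multiplication by the index. Sending $z\in\Lambda^k(cR)$ to $z/N(c)$ therefore gives
\[
H_k(Y)=\bigcup_c N(c)^{-1}\Lambda^k(cR)\subseteq\Lambda^k_\Q K ,
\]
and (a) follows. The positive integers $c$ are cofinal, so
\[
H_k(Y)_{(p)}=\bigcup_{j\ge0}p^{j(k-n_p)}\Lambda^kR_{(p)} .
\]
This torsion-free group is clearly $p$-divisible for $k<n_p$. It is also $p$-divisible for $k>n_p$, since then $\Lambda^k(R/pR)=0$. For $k=n_p$ its completion is $\Lambda^k_{\Z_p}L_p\cong\Z_p$, on which $b$ acts by $\chi_p(b)$. A connective spectrum with one-dimensional mod $p$ homology is $p$-adically a sphere, which proves (c). The last assertion holds because $\one_{\bar R}$ corresponds to $1\in H_0(Y)\subseteq\Q$.
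\end{proof}

\begin{lemma}\label{rational}
There is a finite set $\Sigma\subseteq\Gamma$ such that $K_*(B\rtimes\Delta)$ is a torsion group whenever the image of $\Delta$ contains $\Sigma$. This group has no $p$-torsion for $p=\chr K$.
\end{lemma}

\begin{proof}
We have $\bK(B\rtimes\Delta)\simeq KU\wedge Y_{h\Delta}$. So it suffices to make $H_*(\Delta,H_k(Y;\Q))$ vanish for all $k$. Recall that an abelian group acts trivially on its own homology with any coefficients. In positive characteristic we can therefore take for $\Sigma$ one element of norm $\ne1$. The last assertion also follows from Lemma \ref{model}(b).

In characteristic $0$, the element $2^m\in\Gamma$ acts on $H_k(Y;\Q)$ by $2^{m(k-n_2)}$. This takes care of all $k\ne n_2$. For $k=n_2$, the module $H_k(Y;\Q)$ is a direct summand of the commutative ring $K^{\otimes k}$, on which $b$ acts as multiplication by $\beta(b)=N(b)^{-1}b^{\otimes k}$. The elements $1-\beta(b)$, $b\in\Gamma$, generate the unit ideal. Otherwise, passing to a residue field would contradict Lemma \ref{order}. Hence finitely many of them generate it, and we put the corresponding elements $b$ into $\Sigma$. Then the $K^{\otimes k}$-module $H_*(\Delta,K^{\otimes k})$ is annihilated by the unit ideal.
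\end{proof}

\subsection{A Thom isomorphism}

Fix a prime $p\ne\chr K$.

\begin{lemma}\label{thom}
Let $\Delta\cong\Z^r$, and suppose that $w=w_p(\Delta)$ is finite. Then
\[
\widehat K_*(B\rtimes\Delta)\cong\Z/w\otimes\Lambda^{*-n_p}(\Z^{r-1}).
\]
In particular, this group has order $w^{2^{r-1}}$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_r$ be the values of $\chi_p$ on a basis of $\Delta$. Let $\Sph_p(a)$ denote $\Sph_p$ with the $\Z$-action generated by the self-equivalence $a\in\Z_p^\times$. Using smash products over $\Sph_p$, form
\[
W=\Sigma^{n_p}\Sph_p(a_1)\wedge\dots\wedge\Sph_p(a_r),
\]
where the $i$-th basis element acts on the $i$-th factor. Then $Y'=W^{-1}\wedge_{\Sph_p}Y^\wedge_p$ is a copy of $\Sph_p$ with a $\Delta$-action which is trivial on $\pi_0$.

Consider the homotopy fixed point spectral sequence
\[
H^s(\Delta,\pi_t(KU\wedge Y'))\Longrightarrow\pi_{t-s}(KU\wedge Y')^{h\Delta}.
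\]
It has finitely many columns, and its $E_2$-term is torsion-free. The rationalization of $Y'$ is an Eilenberg--MacLane spectrum, so the action on it is determined by the action on $\pi_0$ and is trivial. Hence the spectral sequence collapses rationally, and therefore it collapses.

A generator of $\pi_0(KU\wedge Y')$ thus lifts to a homotopy fixed point. It defines an equivariant equivalence $KU_p\simeq KU\wedge Y'$ of $KU_p$-modules. Smashing with $W$, we obtain $KU\wedge Y^\wedge_p\simeq KU\wedge W$ equivariantly.

Homotopy orbits for $\Z^r$ are a finite colimit, so they commute with completion. It follows that
\[
\bK(B\rtimes\Delta)^\wedge_p\simeq\Sigma^{n_p}KU_p/(1-a_1)\wedge_{KU_p}\dots\wedge_{KU_p}KU_p/(1-a_r).
\]
All $1-a_i$ lie in $w\Z_p$, and one of them generates this ideal. Since $\pi_1(KU_p/w)=0$, multiplication by $w$ is null as an endomorphism of the module $KU_p/w$. So each of the other $r-1$ factors replaces $KU_p/w$ by $KU_p/w\vee\Sigma KU_p/w$.
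\end{proof}

\begin{corollary}\label{trivial}
Let $\Delta=\Delta_0\times\langle\delta\rangle$ be finitely generated, with $w_p(\Delta)=w_p(\Delta_0)<\infty$. Then $\delta$ acts trivially on $\widehat K_*(B\rtimes\Delta_0)$, and this group injects into $\widehat K_*(B\rtimes\Delta)$.
\end{corollary}

\begin{proof}
By PV, the order of the second group is the product of the orders of the kernel and the cokernel of $1-\delta_*$. By Lemma \ref{thom}, it is also the square of the order of the first group. So $\delta_*=1$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{noroots}]
By Lemma \ref{rational}, we may consider one prime $p\neq\chr K$ at a time. Put $w=w_p(\Gamma)$. If $w=1$, the $p$-part vanishes by Lemma \ref{thom}, applied to large finitely generated subgroups of $\Gamma$.

Let $w>1$, and choose $\gamma_1\in\Gamma$ with $w_p(\langle\gamma_1\rangle)=w$. This element is not a $p$-th power. So it belongs to a finite or infinite family $\gamma_1,\gamma_2,\dots$ which represents a basis of $\Gamma/\Gamma^p$. The family freely generates a subgroup $\Gamma_b$. The inclusion $\Gamma_b\subseteq\Gamma$ is an isomorphism on mod $p$ homology, and $\Gamma$ acts trivially on $H_*(Y;\F_p)$. Hence $Y_{h\Gamma_b}\to Y_{h\Gamma}$ is a $p$-adic equivalence.

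The colimit of the spectra $\bK(B\rtimes\langle\gamma_1,\dots,\gamma_k\rangle)^\wedge_p$ has homotopy groups killed by $w$, so it is $p$-complete. Therefore
\[
K_*(B\rtimes\Gamma)\{p\}=\widehat K_*(B\rtimes\Gamma)=\varinjlim_k\widehat K_*(B\rtimes\langle\gamma_1,\dots,\gamma_k\rangle).
\]
The terms are free $\Z/w$-modules. The connecting maps are injective by Corollary \ref{trivial}, hence split. The group $\Z/w\otimes\Gamma'$ is free over $\Z/w$ of rank $\dim(\Gamma/\Gamma^p)-1$. So Lemma \ref{thom} gives the asserted isomorphism.

If $p$ is invertible in $R$, then $[\one_{\bar R}]$ generates $\widehat K_0(B\rtimes\langle\gamma_1\rangle)\cong\Z/w$, and this group injects into the limit. Otherwise $[\one_{\bar R}]=p^{jn_p}[\one_{p^j\bar R}]$ for all $j$, with $n_p>0$, so the $p$-component vanishes.
\end{proof}

\section{General results}

We now adjoin the roots of unity. The result is as follows.

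\begin{theorem}\label{main}
Let $R$ be a countable integral domain with finite quotients which is neither a field nor an order. Then $K_*(\fA[R])\cong F\oplus T$, where $F$ is torsion-free, and the following hold.
\begin{enumerate}
\item[(a)] $T\cong\bigoplus_p\Z/t_p\otimes\Lambda^*\Gamma'$.
\item[(b)] $F[1/m]\cong\Z[1/m]^{m-1}\otimes\Lambda^*\Gamma$.
\item[(c)] If $\Gamma$ is free, then $F\cong\Z^{m-1}\otimes\Lambda^*\Gamma$.
\item[(d)] The class $[1]$ lies in $T$. Its $p$-component has order $t_p$ if $p$ is invertible in $R$, and it vanishes otherwise.
\end{enumerate}
\end{theorem}

For a subgroup $\Gamma_0\subseteq\Gamma$, put $M(\Gamma_0)=K^\mu_*(B\rtimes\Gamma_0)$. Thus $M(\Gamma)=K_*(\fA[R])$. Let $T(\Gamma_0)$ and $F(\Gamma_0)$ be the kernel and the image of the map $M(\Gamma_0)\to M(\Gamma_0)[1/e]$.

\subsection{Inverting $e$}

\begin{lemma}\label{local}
We have $M(\Gamma_0)[1/e]\cong\cZ[1/e]\otimes\Lambda^*\Gamma_0$, naturally in $\Gamma_0$, and $\Gamma$ acts trivially on this group. If $\Gamma_0$ is finitely generated, then so is $F(\Gamma_0)$.
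\end{lemma}

\begin{proof}
We may assume $m>1$, since otherwise $e=0$. We may also replace $R$ by $R[\mu]$, in which it has finite index.

The corner of $B\rtimes\mu$ given by $\one_{\bar R}$ is the limit of the algebras $C(R/cR)\rtimes(R\rtimes\mu)$. These are Morita equivalent to $C^*(cR\rtimes\mu)\cong C(\widehat R)\rtimes\mu$, where $\widehat R$ is the Pontryagin dual. Hence
\begin{equation}\label{limit}
K^\mu_*(B)=\varinjlim_cK^*_\mu(\widehat R).
\end{equation}
The map from $c$ to $cc'$ is the direct image under the finite covering $c':\widehat R\to\widehat R$. The image of the term for $c$ is $c_*$ applied to the image of the term for $1$.

Let $Q\subseteq\widehat R$ be the set of points with nontrivial stabilizer. For $1\ne g\in\mu$, the element $1-g$ divides $m$ in $R$. So $Q$ is killed by $m$ and is finite; in positive characteristic $Q=\{0\}$. By the localization theorem,
\[
K^*_\mu(\widehat R)[1/e]=K^*_\mu(Q)[1/e].
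\]
Let $0\ne c'\in mR$, and let $E$ be an equivariant vector bundle. The fibre of its direct image at $z\in Q$ is $\bigoplus_{c'z'=z}E_{z'}$. The points $z'\notin Q$ contribute a multiple of the regular representation of the stabilizer of $z$, which is killed by $e$. The points $z'\in Q$ are all mapped to $0$. So, after inverting $e$, the connecting map sends $E$ to $\bigoplus_{z'\in Q}E_{z'}$, placed at $0$. This is an idempotent with image $\cZ[1/e]$. It follows that $K^\mu_*(B)[1/e]\cong\cZ[1/e]$, with $[\one_{\bar R}]$ corresponding to $[\ell^2(Q)]$.

We claim that $[\ell^2(Q)]$ is a unit in $\cZ[1/e]$. This is clear in positive characteristic, so let $\chr K=0$. A homomorphism from $\cZ[1/e]$ to a finite field of characteristic $\ell$ is obtained by evaluating characters at some $g\ne1$ of order $d$ prime to $\ell$, and then reducing. It sends our class to the number of fixed points $N(1-g)$. This number divides $N(d)$ and so is prime to $\ell$, which proves the claim.

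Now $\mu$ acts freely on $X\setminus\{0\}$. Therefore both of the $K^\times$-equivariant maps
\[
\C\xleftarrow{\ \mathrm{ev}_0\ }C_0(X)\longrightarrow B
\]
induce isomorphisms on $K^\mu_*(\,\cdot\,)[1/e]$. By PV and continuity, this remains true after taking crossed products by $\Gamma_0$. The first assertion follows.

For the second assertion, the maps $c_*$ act trivially on $K^\mu_*(B)[1/e]$. So the image of $K_*^\mu(B)$ in this group comes from the first term of \eqref{limit}. It is finitely generated because $K^*_\mu(Q)$ is.

Next, $K^\mu_*(B)$ is torsion-free. In positive characteristic, $R\rtimes\mu$ is locally finite. In characteristic $0$, it is a union of groups $\Z^n\rtimes\mu$ with $\mu$ acting freely on $\Z^n\setminus\{0\}$. The C*-algebras of such groups have torsion-free K-theory by \cite[Theorem 0.1]{LaLu}.

If $z=ey$ in $K^\mu_*(B)$ and $ez=0$, then $mz=\Phi z=0$, so $z=0$. Hence the kernel of localization is the kernel of $e$, and $eK^\mu_*(B)$ is finitely generated. The property that $e^kM$ is finitely generated for some $k$ passes to submodules, quotients and extensions. By PV, it holds for $M(\Gamma_0)$. Finally, $F(\Gamma_0)\cong e^kF(\Gamma_0)$ is a quotient of $e^kM(\Gamma_0)$.
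\end{proof}

\subsection{The torsion subgroup}

Let $\widetilde\Gamma_0=\Z\times\Gamma_0$, where $\Z$ maps onto $\mu$. Suppose that $\Sigma\subseteq\Gamma_0$. By \eqref{gysin} and Lemma \ref{rational}, $e$ is then bijective on $M(\Gamma_0)\otimes\Q$. Since $M(\Gamma_0)[1/e]$ is torsion-free, $T(\Gamma_0)$ is precisely the torsion subgroup of $M(\Gamma_0)$.

Call $\Gamma_0$ \emph{$p$-large} if it is finitely generated, contains $\Sigma$, and satisfies $w_p(\Gamma_0)=w_p(\Gamma)$. In this case $w_p(\widetilde\Gamma_0)=w_p$. Every sufficiently large finitely generated subgroup of $\Gamma$ is $p$-large.

\begin{lemma}\label{count}
The number $t_p$ is an integer. Let $\Gamma_0$ be $p$-large of rank $r$, and put
\[
P=T(\Gamma_0)\{p\},\qquad G=K_*(B\rtimes\Gamma_0)\{p\}.
\]
Then $|P|=t_p^{2^{r-1}}$. If $t_p>1$, then $n_p$ is even and $w_p(\Gamma)=w_p$. Moreover, in this case $\res\circ\ind=m$ on $G$, and $\res$ maps $P$ isomorphically onto $mG$.
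\end{lemma}

\begin{proof}
By Lemma \ref{local}, $F(\Gamma_0)$ is a lattice in $(\Q[x]/\Phi)^{2^r}$. The determinant of $e$ on $\Q[x]/\Phi$ is $\Phi(1)=m$. So $e$ is injective on $F(\Gamma_0)$, with cokernel of order $m^{2^r}$. By Lemmas \ref{rational} and \ref{thom}, the group $K_*(B\rtimes\widetilde\Gamma_0)\{p\}$ has order $w_p^{2^r}$. Thus \eqref{gysin} yields
\begin{equation}\label{product}
|P/eP|\cdot|{}_eP|=t_p^{2^r}.
\end{equation}
In particular, $t_p$ is an integer. Every element of $P$ is killed by a power of $e$, so $P=0$ if $t_p=1$.

Let $t_p>1$. Then $p\ne\chr K$ and $p\mid w_p$. If $p=2$, then $m$ is even and so $4\mid w_p$. Hence $1+w_p\Z_p$ is torsion-free, and $\chi_p$ is trivial on $\mu$. This gives $w_p(\Gamma)=w_p$. It also shows that $n_p$ is even, since $\chi_p(-1)=(-1)^{n_p}$.

By Corollary \ref{trivial}, applied to $\widetilde\Gamma_0$, the group $\mu$ acts trivially on $G$. So $\res\circ\ind=m$ on $G$. By Lemma \ref{thom}, we have $|mG|=t_p^{2^{r-1}}$.

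According to \eqref{indres}, $\ind(G)$ lies in ${}_eP$, and $\res$ factors through $P/eP$. Hence both factors in \eqref{product} are at least $|mG|$, and so both are equal to $|mG|$. It follows that $\res$ maps ${}_eP$ isomorphically onto $mG$. Since $\res$ vanishes on $eP$, we get ${}_eP\cap eP=0$. As $e$ is locally nilpotent on $P$, this forces $eP=0$, that is, $P={}_eP$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $T=T(\Gamma)$ and $F=F(\Gamma)$. Pass to the limit in Lemma \ref{count}. We find that $T\{p\}=0$ if $t_p=1$, and that otherwise $\res$ identifies $T\{p\}$ with $m\,K_*(B\rtimes\Gamma)\{p\}$. Since $[1]=\ind[\one_{\bar R}]$, assertions (a) and (d) follow from Theorem \ref{noroots}.

We have $\cZ[1/m]=\Z[1/m]\times\cZ[1/m,1/e]$, and the second factor is free of rank $m-1$ over $\Z[1/m]$. So $M(\Gamma)[1/m]$ is the direct sum of $T[1/m]$ and $M(\Gamma)[1/m,1/e]$. By Lemma \ref{local}, this proves (b). It also shows that $\bigoplus_{p\nmid m}T\{p\}$ is a direct summand of $M(\Gamma)$. The torsion subgroup of a complement is bounded, so it splits off as well. Thus $M(\Gamma)\cong F\oplus T$.

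For (c), let $\gamma_1,\gamma_2,\dots$ be a basis of $\Gamma$, and put $\Gamma_k=\langle\gamma_1,\dots,\gamma_k\rangle$. Take $k$ so large that $\Gamma_k$ contains $\Sigma$ and is $p$-large for all $p\mid m$. We claim that $F(\Gamma_{k+1})/F(\Gamma_k)$ is torsion-free. After inverting $m$, this follows from Lemma \ref{local} as in the preceding paragraph.

So let $p\mid m$, and localize all groups at $p$. By Lemma \ref{count} and Corollary \ref{trivial}, the map $T(\Gamma_k)\to T(\Gamma_{k+1})$ is injective. The image of $1-(\gamma_{k+1})_*$ on $M(\Gamma_k)$ lies in $T(\Gamma_k)$ by Lemma \ref{local}, and it dies in $M(\Gamma_{k+1})$. Hence it is zero. Now PV gives an exact sequence
\[
0\to M(\Gamma_k)\to M(\Gamma_{k+1})\to M(\Gamma_k)\to0 .
\]
Since $|T(\Gamma_{k+1})|=|T(\Gamma_k)|^2$, the corresponding sequence of torsion subgroups is exact. Then so is the sequence of torsion-free quotients, and the claim follows.

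Thus $F$ is an increasing union of finitely generated free groups, each a direct summand of the next. So $F$ is free. Its rank in each degree is given by (b).
\end{proof}

\section{Global fields}

Let $K$ be a global field, and let $R\ne K$ be any subring with quotient field $K$. Choose a finitely generated subring $R_0\subseteq R$ with quotient field $K$, and let $\tilde R_0$ be its normalization. Then $R\tilde R_0$ is an overring of a Dedekind ring. So it is the ring $\mathcal O_S$ of elements which are integral outside a set $S$ of places. Here $S$ contains the archimedean places, and both $S$ and its complement $S^c$ are nonempty. The conductor of $R_0$ is nonzero and multiplies $\mathcal O_S$ into $R$. Hence $R$ has finite index in $\mathcal O_S$, and $R$ has finite quotients. It is an order exactly when all places in $S$ are archimedean.

For a set $V$ of places, let $w_V$ be the greatest common divisor of the numbers $|\mu(K_v)|$ over the non-complex places $v\in V$. Put
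\[
t(R)=\begin{cases}1&\text{if $R$ is an order,}\\ \lcm(w_S,w_{S^c})/m&\text{otherwise.}\end{cases}
\]
Let $s(R)$ be the largest divisor of $t(R)$ which is invertible in $R$.

\begin{proposition}\label{arith}
If $R$ is not an order, then $\prod_pt_p=t(R)$.
\end{proposition}

\begin{proof}
We may assume $R=\mathcal O_S$. The characteristic of $K$ divides none of the numbers involved, so fix $p\ne\chr K$. Using normalized absolute values, define $c_v:K_v^\times\to\Z_p^\times$ by
\[
c_v(b)=\begin{cases}|b|_v&v\text{ non-archimedean, }v\nmid p,\\ N_{K_v/\Q_p}(b)\,|b|_v&v\mid p,\\ \operatorname{sign}(b)&v\text{ real,}\\1&v\text{ complex.}\end{cases}
\]
On $K^\times$ we have $\chi_p=\prod_{v\in S^c}c_v$, and $\prod_vc_v=1$ by the product formula.

Let $q$ be a power of $p$. Then $c_v\equiv1\bmod q$ if and only if $K_v$ contains the $q$-th roots of unity. This is elementary for $v\nmid p$. For $v\mid p$ it follows from local class field theory, since the norm group of $\Q_p(\mu_q)$ is $p^\Z\cdot(\Z_p^\times\cap(1+q\Z_p))$.

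Let $\theta$ and $\theta'$ be the characters $\prod_{v\in S}c_v$ and $\prod_{v\in S^c}c_v$ of the idele group, reduced modulo $q$. They are trivial if and only if $q\mid w_S$ and $q\mid w_{S^c}$, respectively. If one of them is trivial, then $q\mid w_p$.

Conversely, let $q\mid w_p$. Then $\theta$ and $\theta'$ are characters of finite order of the idele class group. Suppose that both are nontrivial. A group is not the union of two proper subgroups, so some idele class lies in neither kernel. By class field theory and Chebotarev's theorem, there is a prime element of some $K_v$ which lies in neither kernel. But $K_v^\times$ lies in the kernel of $\theta'$ if $v\in S$, and in the kernel of $\theta$ otherwise. This contradiction shows that $w_p$ is the $p$-part of $\lcm(w_S,w_{S^c})$.
\end{proof}

Write $A^{(\infty)}$ for the direct sum of countably many copies of $A$.

\begin{theorem}\label{global}
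Let $R\neq K$ be a subring of a global field $K$ with quotient field $K$. For $j=0,1$,
\[
K_j(\fA[R])\cong\begin{cases}\Z^{(\infty)}\oplus(\Z/t(R))^{(\infty)}&\text{if }m>1,\\(\Z/t(R))^{(\infty)}&\text{if }m=1.\end{cases}
\]
The class $[1]$ has order $s(R)$.
\end{theorem}

\begin{proof}
If $R$ is not an order, combine Theorem \ref{main} and Proposition \ref{arith}, using that $\Gamma$ is free of infinite rank.

If $R$ is an order, then $\fA[R]$ is Morita equivalent to the ring C*-algebra of the maximal order. The K-groups of the latter are both $\Z^{(\infty)}$ by \cite[Theorem 1.2]{LiLu}. The class $[1]$ is divisible by $N(c)$ for all $c\ne0$ in $R$, so it is zero.
\end{proof}

Each $p$-component of $[1]$ is either zero or part of a basis of a free $\Z/t_p$-module. So the Kirchberg--Phillips theorem \cite[Chapter 8]{Ror} gives the following classification.

\begin{corollary}\label{class}
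Let $R_1$ and $R_2$ be rings as in Theorem \ref{global}, possibly in different global fields. Then $\fA[R_1]\cong\fA[R_2]$ if and only if $t(R_1)=t(R_2)$, $s(R_1)=s(R_2)$, and either both fields or neither of them is a function field with constant field $\F_2$.
\end{corollary}

\begin{remark}
If $S$ is finite, then $w_{S^c}=m$ by Chebotarev's theorem. For the ring of integers of a function field with constant field $\F_q$, we therefore obtain
\[
t(R)=s(R)=\frac{q^f-1}{q-1},
\]
where $f$ is the greatest common divisor of the degrees of the infinite places. For one infinite place, this solves the extension problem left open in \cite{Li1}. It also shows that, for fixed $q$, the K-theory determines $f$ without the assumption $(f,q-1)=1$ made there.

In characteristic $0$, we have $(t,s)=(2,1)$ for $\Z[i,\frac13]$. For the local ring $\Z_{(\ell)}$ with $\ell$ odd, we have $t=s=(\ell-1)/2$.
\end{remark}

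\section{A field whose multiplicative group is not free}

We show that the hypothesis in Theorem \ref{main}(c) cannot be omitted.

\begin{theorem}\label{counter}
There is a countable principal ideal domain $R$ with finite quotients and $m=2$ such that $K_*(\fA[R])$ is torsion-free but not isomorphic to $\Lambda^*\Gamma$.
\end{theorem}

\subsection{The ring}

In $\F_3((\lambda))$, let $y_0=1+\lambda$, and let $z_0\in1+\lambda\F_3[[\lambda]]$ be transcendental over $\F_3(\lambda)$. Choose $y_j,z_j\in1+\lambda\F_3[[\lambda]]$ with $y_{j+1}^5=y_j$ and $z_{j+1}^7=z_j$. Let $K$ be the field generated by all these elements. Then $\mu=\{\pm1\}$. The $y_j$ and $z_j$ generate a subgroup $H\cong\Z[\frac15]\oplus\Z[\frac17]$ of $G=K^\times$.

The rings $\F_3[y_j^{\pm1},z_j^{\pm1}]$ are factorial, and each is finite and \'etale over the previous one. So prime elements stay squarefree, and the inclusions of the divisor groups split. Hence $G/(\mu\times H)$ is free, and $\Gamma$ is the direct sum of $H$ and a free group.

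Let $v_1$ be the $\lambda$-adic valuation of $K$. Let $v_2$ be its composition with the automorphism given by $y_j\mapsto-y_j$ and $z_j\mapsto-z_j$. These valuations are distinct. Their valuation rings $O_1$ and $O_2$ have residue field $\F_3$. We put $R=O_1\cap O_2$.

Let $P_i=O_i^*$, and let $\psi_i:P_i\to\{\pm1\}$ be the residue map. Choose $\pi_1,\pi_2$ with $v_i(\pi_j)=\delta_{ij}$ and $\psi_1(\pi_2)=\psi_2(\pi_1)=1$. Extend $\psi_i$ to $G$ by $\psi_i(\pi_i)=1$. Then
\[
G=\mu\times U\times\langle\pi_1\rangle\times\langle\pi_2\rangle,\qquad U=R^*\cap\ker\psi_1 .
\]
Let $\psi=\psi_2|_U$ and $U'=\ker\psi$. We have $\psi(y_j)=\psi(z_j)=-1$. So
\[
H'=H\cap U'=\{(a,b)\in\Z[\tfrac15]\oplus\Z[\tfrac17]:a\equiv b\bmod2\}.
\]
The group $U'/H'\cong U/H$ is free, so $H'$ is a direct summand of $U'$.

\subsection{Its K-theory}

\begin{lemma}\label{example}
$K_j(\fA[R])\cong\Lambda^*(U'\times\Z)$ as ungraded groups, for $j=0,1$.
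\end{lemma}

\begin{proof}
We work in the triangulated categories $KK^G$ of \cite{MN}. Let $B_i$ be the algebra $B$ for the ring $O_i$. The permutation representation of $\mu$ on $\F_3$ has class $2+x$. By Lemma \ref{uhf}, the equivariant inclusion $B\to B_1\otimes B_2$ is an isomorphism on $K^\mu_*$.

\emph{Step 1. We have $[\one_{\bar O_i}]=(2+\psi_i)[\one_{\pi_i\bar O_i}]$ in $KK^{P_i}(\C,B_i)$.}

Let $P^1=1+\pi_iO_i$. The class of $\one_{\bar O_i}-\one_{\pi_i\bar O_i}$ is induced from the class of $\one_{1+\pi_i\bar O_i}$ over the subgroup $P^1$ of index two. So it suffices to prove $[\one_{1+\pi_i\bar O_i}]=[\one_{\pi_i\bar O_i}]$ in $KK^{P^1}(\C,B_i)$.

Let $C=C^*(\pi_iO_i)$ be the C*-algebra of the additive group, mapped to $B_i$ by $u^a\mapsto u^a\one_{\pi_i\bar O_i}$. Our two classes are the images of $L$ and $1$ in the ring $KK^{P^1}(\C,C)$. Here $L$ is the trivial line bundle with the action twisted by the cocycle $b\mapsto u^{b-1}$. As $K$ has characteristic $3$, we have $L^3=1$, that is, $(1+L+L^2)(L-1)=0$.

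The group $P^1$ is torsion-free and amenable. Hence a morphism in $KK^{P^1}$ is invertible as soon as it is invertible in $KK$ \cite{HK,MN}. This applies to multiplication by $1+L+L^2$ on $C\otimes M_{3^\infty}$, which is multiplication by $3$ in $KK$. It also applies to $B_i\to B_i\otimes M_{3^\infty}$, since $B_i$ is an AF algebra with $K_0=\Z[\frac13]$. So $L-1$ maps to zero in $KK^{P^1}(\C,B_i)$.

\emph{Step 2. A resolution of $B_i$.}

By the adjunction between induction and restriction, $[\one_{\bar O_i}]$ defines a morphism $f_i:c_0(G/P_i)\to B_i$ in $KK^G$. Let $\tau_i$ be the shift of $c_0(G/P_i)=c_0(\Z)$. By Step 1, $f_i$ factors through the cone $E_i$ of $1-(2+\psi_i)\tau_i$.

For every $\mu$-C*-algebra $A$, the map $1-(2+x)\tau_i$ is injective on $K^\mu_*(A)[\tau_i^{\pm1}]$, with cokernel $K^\mu_*(A)[1/(2+x)]$. By Lemma \ref{uhf}, the morphism $E_i\otimes A\to B_i\otimes A$ is therefore an isomorphism on $K^\mu_*$. Hence so is $E_1\otimes E_2\to B_1\otimes B_2$. Using PV and continuity, we conclude that
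\[
K_*(\fA[R])\cong K_*((E_1\otimes E_2)\rtimes G).
\]

\emph{Step 3. The crossed product.}

We can choose $E_1$ to be inflated from $\mu\times\langle\pi_1\rangle$, and $E_2$ to be inflated from $\mu\times U\times\langle\pi_2\rangle$. The algebra $c_0(\Z)\rtimes\Z$ consists of the compact operators, and $\tau_i$ is inner on it. So $E_i\rtimes\langle\pi_i\rangle$ is equivalent to the cone $C_i$ of $1+\psi_i:\C\to\C$, where $C_1$ is inflated from $\mu$. Thus $(E_1\otimes E_2)\rtimes G$ is equivalent to the cone of
\[
1+x\otimes\hat\psi\quad\text{on}\quad(C_1\rtimes\mu)\otimes C^*(U),
\]
where $x$ and $\hat\psi$ denote the dual automorphisms.

The K-groups of $C_1\rtimes\mu$ are the cokernel and the kernel of $1+x$ on $\cZ$. Both are isomorphic to $\Z$, and $x$ acts on them by $-1$. By the UCT, $C_1\rtimes\mu$ is $KK$-equivalent to $\C\oplus C_0(\mathbb R)$, with $x=-1$ in $KK$. We are left with the sum of the cone of $1-\hat\psi$ on $C^*(U)$ and its suspension.

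Up to suspension, this cone is given by the mapping torus of the translation by $\psi$ on $\widehat U$. That mapping torus is the compact connected abelian group dual to
\[
\{(u,n)\in U\times\Z:\psi(u)=(-1)^n\}\cong U'\times\Z .
\]
Its K-theory is $\Lambda^*(U'\times\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For a torsion-free abelian group $A$, put
\[
A^\sharp=\bigcap_j5^jA+\bigcap_j7^jA .
\]
This construction commutes with direct sums. The group $\Lambda^*\Gamma$ is a direct sum of copies of $\Z$, $\Z[\frac15]$, $\Z[\frac17]$ and $\Z[\frac1{35}]$. So $A/A^\sharp$ is torsion-free for $A=\Lambda^*\Gamma$.

By Lemma \ref{example}, $K_*(\fA[R])$ is torsion-free and contains $H'$ as a direct summand. But $(H')^\sharp=2\Z[\frac15]\oplus2\Z[\frac17]$ has index two in $H'$.
\end{proof}

\end{document}
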